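# Width-two posets and better-quasi-order: a short proof by signed distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pouzet and Zaguia proved that a hereditary class of countable posets of width at most two is better-quasi-ordered if and only if its finite members are well-quasi-ordered, and they described these classes. We give a short proof of the full theorem, including its versions for graphs and bichains. One function, the signed distance from a vertex in the incomparability graph, replaces the universal poset, the metric theory and the modular decomposition used in the original proof. The proof also extends to σ-scattered posets of any cardinality.

## 1. Introduction

"Countable" includes finite. Structures are quasi-ordered by embeddability as induced substructures, and a class is *hereditary* if it is closed downwards. We write *wqo* and *bqo* for well- and better-quasi-ordered.

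The *incomparability graph* $\operatorname{Inc}(P)$ of a poset $P$ joins $x$ and $y$ when they are incomparable, written $x\parallel y$. Graph terms applied to $P$, such as connected, component and distance $d$, refer to this graph. A *branch vertex* is a vertex of degree at least three. The *fork* $DF_n$ is a path on $n$ vertices (the *spine*) with two extra leaves (the *prongs*) attached to each end.

We prove the following main theorem of Pouzet and Zaguia [11, Theorem 10].

**Theorem.** *For a hereditary class $\mathcal C$ of countable posets of width at most two, the following are equivalent.*

- **(i)** *$\mathcal C$ is bqo.*
- **(ii)** *Only finitely many forks occur as induced subgraphs of the graphs $\operatorname{Inc}(P)$, $P\in\mathcal C$.*
- **(iii)** *There is $r$ such that, in every finite connected $P\in\mathcal C$, any two branch vertices are at distance at most $r$.*
- **(iv)** *There is $k$ such that, for every connected $P\in\mathcal C$ with $|P|\ge2$, the graph $\operatorname{Inc}(P)$ consists of a graph $K$ of diameter at most $k$ with paths $C_a,C_b$ attached at distinct vertices $a,b$ of $K$. In $P$, the set $C_a\setminus\{a\}$ lies below $K\setminus\{a\}$, and $C_b\setminus\{b\}$ lies above $K\setminus\{b\}$.*
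- **(v)** *The finite members of $\mathcal C$ are wqo.*

The paths in (iv) may be single vertices or one-way infinite.

### Previous work

Korpelainen and Lozin [4] proved that finite bipartite permutation graphs omitting a fixed induced path are wqo. The fork criterion for wqo is due to Lozin and Mayhill [6] for finite bipartite permutation graphs, and to Albert, Brignall, Ruškuc and Vatter [1, Theorem 9.3] for 321-avoiding permutations. These results concern only finite structures and wqo. The only proof of the full theorem that I know is the one in [11].

### What is new

The contribution is a simpler proof. We root the poset at a branch vertex and divide it into levels by signed distance from the root. This needs no minimal element and no finiteness assumption. The same levels then encode the order, locate the two paths, extend embeddings along them, and determine the associated bichains.

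| Ingredient of the proof in [11] | Replacement here |
|---|---|
| Pouzet's universality theorem [10], a change of coordinates, multichainability and a compactness argument | Lemmas 1 and 2, which construct a labelled chain directly |
| Convex hulls and isometry of balls [12], and a case analysis of how the paths attach | Lemma 3: distant levels have at most one vertex |
| For bichains, the theorems of Gallai–Kelly, Ille and El-Zahar–Sauer on modules and realizers | One parity bit (Section 5) |

None of the results in the left column is assumed.

Several ideas are inherited:

- The division into a bounded core and two tails, and Lemma 5, come from [1, 6, 11].
- Coding by words or labelled chains goes back to Pouzet's multichains (see [11]) and Petkovšek's letter graphs [9].
- Our levels are a two-sided version of the finite layerings in [1, 2], and Lemma 1(b) is a case of the convexity of balls in [12].
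- Formula $(*)$ below describes the universal poset of [10, 11]. Its finite counterparts are the universal graphs of [7] and the omnibus encoding of [1].

### Classical tools

The proof of the Theorem uses only the following results.

**Dilworth [3].** A poset of width at most two, finite or infinite, is a union of two chains. Thus its incomparability graph is bipartite.

**Szpilrajn.** A relation with no directed cycle is contained in a strict linear order.

**Basic bqo facts [5, 8].** Every bqo is wqo. Finite quasi-orders, well-orders and finite products of bqos are bqo. If $Q$ is bqo and a map $c\colon X\to Q$ satisfies $c(x)\le c(y)\Rightarrow x\le y$, then $X$ is bqo.

**Laver [5].** If $Q$ is bqo, then the countable chains labelled by $Q$ are bqo. Here an embedding must send each point to a point with a greater or equal label.

Laver's theorem is also used in [11]. Some form of it is unavoidable, since its unlabelled case is the Theorem applied to the class of countable chains.

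## 2. Signed distance

In this section $P$ is a connected poset of width at most two, of any cardinality. Fix a *root* $v\in P$ and define the *level* of $x$ by

$$
\ell(x)=\begin{cases}1-d(v,x)&\text{if }x<v,\\ d(v,x)-1&\text{otherwise.}\end{cases}
$$

Thus $\ell(x)$ is positive if $x>v$, zero if $x\parallel v$, and negative if $x\le v$. We have $\ell(v)=-1$, and $|\ell(x)|=d(v,x)-1$ for $x\neq v$.

In any poset, transitivity forbids an edge between an element below $x$ and an element above $x$. Hence:

> $(\dagger)$ A path from an element below $x$ to an element above $x$ contains $x$ or a neighbour of $x$.

**Lemma 1.**

(a) *If $x\parallel y$, then $|\ell(x)-\ell(y)|=1$. In particular, each level is a chain.*

(b) *If $x<y$, then $\ell(x)\le\ell(y)$.*

*Proof.* (a) If one of $x,y$ is $v$, the two levels are $-1$ and $0$. Otherwise $|\ell(x)|$ and $|\ell(y)|$ differ by exactly one, because the graph is bipartite. The levels cannot have opposite signs, since $v$ would then lie between $x$ and $y$.

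(b) Unless $\ell(x)\le0\le\ell(y)$, we have $v<x<y$, or $x<y<v$, or $x<y=v$. In the first case, by $(\dagger)$, a shortest path from $v$ to $y$ has an interior vertex equal or adjacent to $x$. So $d(v,x)\le d(v,y)$, as required. The second case is dual. In the third, $\ell(x)\le-1=\ell(y)$. ∎

**Lemma 2.** *There is a linear order $\prec$ on $P$ such that*

$$
x<y\iff \ell(y)-\ell(x)\ge2,\ \text{ or }\ \bigl(\ell(y)-\ell(x)\in\{0,1\}\text{ and }x\prec y\bigr).\qquad(*)
$$

*Proof.* For distinct $x,y$ whose levels differ by at most one, draw an arc $x\to y$ if $x<y$, or if $x\parallel y$ and $\ell(x)>\ell(y)$. By Lemma 1(a), each such pair receives exactly one arc.

Suppose there is a directed cycle. Take a shortest one, and a vertex of greatest level on it. The predecessor and successor of this vertex have levels differing by at most one, so an arc joins them. A chord in either direction would give a shorter directed cycle, so the cycle is a triangle.

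The three levels on the triangle differ pairwise by at most one, so two of them are equal. Write the triangle as $x\to y\to z\to x$ with $\ell(x)=\ell(y)$. Then $x<y$.

- If $\ell(z)\ge\ell(y)$, then $y\to z$ means $y<z$. So $x<z$, contradicting $z\to x$.
- If $\ell(z)<\ell(y)$, then $z\to x$ means $z<x$. So $z<y$, contradicting $y\to z$.

Hence some linear order $\prec$ contains all the arcs. When $\ell(y)-\ell(x)\in\{0,1\}$, the statements $x\prec y$, $x\to y$ and $x<y$ are equivalent. The remaining cases of $(*)$ follow from Lemma 1. ∎

A *parent* of $x\ne v$ is a neighbour of $x$ closer to $v$. If $\ell(x)\neq0$, its parents lie on the next level towards $0$. It follows that $\ell(P)$ is an interval of $\mathbb Z$ containing $-1$.

**Lemma 3.** *Let $m\ge2$, and suppose every branch vertex is at distance less than $m$ from $v$. Then each level $i$ with $|i|\ge m$ has at most one vertex, and vertices on two consecutive such levels are adjacent.*

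*Proof.* Suppose $y<y'$ lie on level $i\ge m$, and let $x$ be a parent of $y'$. The relation $x<y$ would give $x<y'$, and $y<x$ would contradict Lemma 1(b). So $x$ is adjacent to $y$, to $y'$, and to a parent of its own. It is therefore a branch vertex with $d(v,x)=i\ge m$, a contradiction. For $i\le-m$, argue dually with a parent of $y$.

Of two vertices on consecutive such levels, one must now be the parent of the other. ∎

## 3. The encoding

Call a connected poset of width at most two *$m$-rooted* if it has a root satisfying the hypothesis of Lemma 3.

**Proposition 4.** *For each $m\ge2$, the countable posets all of whose components are $m$-rooted are bqo.*

*Proof.* First let $P$ be connected, and choose such a root and an order $\prec$ from Lemma 2. Put $K=\{x:|\ell(x)|\le m\}$. The *code* of $P$ is the pair consisting of

- the chain $(K,\prec)$, labelled by $\ell$ with values in the finite antichain $\{-m,\dots,m\}$;
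- the interval $\ell(P)$.

The intervals of $\mathbb Z$ containing $-1$, ordered by inclusion, form a copy of the product $(\omega+1)\times(\omega+1)$. So the codes are bqo by Laver's theorem.

Suppose the code of $P$ is below that of $P'$. Then $\ell(P)\subseteq\ell'(P')$, and there is a level-preserving embedding $f\colon(K,\prec)\to(K',\prec')$. Extend $f$ by sending each $x\notin K$ to the unique vertex of $P'$ on the same level. By Lemma 3, this extension is well defined and injective.

By $(*)$, the equivalence $x<y\iff f(x)<f(y)$ holds if $x,y\in K$, and also if their levels differ by at least two. For any other distinct $x,y$, both levels have absolute value at least $m$. Lemma 3 then gives $x\parallel y$ and $f(x)\parallel f(y)$. So $f$ embeds $P$ in $P'$, and the countable $m$-rooted posets are bqo.

Now let $P$ be arbitrary. By $(\dagger)$, an element outside a component lies below all of that component or above all of it. Thus $P$ is the linear sum of its components. Code $P$ by the chain of its components, each labelled by itself. An embedding of these labelled chains gives an embedding of the sums, so a second application of Laver's theorem finishes the proof. ∎

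## 4. Proof of the Theorem

**Lemma 5.** *If a bipartite graph has two branch vertices at finite distance $d\ge5$, then it contains an induced $DF_n$ with $n\ge d-3$.*

*Proof.* Let $x_0,\dots,x_d$ be a shortest path between them. Choose two neighbours $p,q$ of $x_0$ other than $x_1$. They lie off the path, and their only possible neighbours on it are $x_0$ and $x_2$.

If neither is adjacent to $x_2$, start the spine at $x_0$, with prongs $p,q$. If, say, $p$ is adjacent to $x_2$, start the spine at $x_2$, with prongs $p,x_1$. Do the same at the other end.

Two of the prongs are neighbours of $x_0$, and two are neighbours of $x_d$. Since the graph is bipartite and $d\ge5$, the four prongs are distinct and pairwise nonadjacent. The spine has at least $d-3$ vertices. ∎

**(i) ⇒ (v).** Every bqo is wqo.

**(v) ⇒ (ii).** The forks $DF_n$ with $n\ge2$ form an antichain: an embedding must match the two branch vertices, and hence the spines. By heredity, each fork that occurs is the incomparability graph of a finite member of $\mathcal C$. Infinitely many forks would therefore give an infinite antichain of finite members.

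**(ii) ⇒ (iii).** This follows from Lemma 5.

**(iii) ⇒ (i).** The bound $r$ also holds in infinite connected members. Indeed, take a shortest path between two branch vertices and add three neighbours of each end. This gives a finite connected member in which the two are still branch vertices, at the same distance.

Root each connected member at a branch vertex, or anywhere if it has none. It is then $m$-rooted for $m=r+2$. Components of members are members, so Proposition 4 applies.

**(iii) ⇒ (iv).** Use the same root and the same $m$. The set $K=\{x:|\ell(x)|\le m\}$ is the ball of radius $m+1$ about the root, so it induces a graph of diameter at most $2m+2$. Put
$$C_a=\{x:\ell(x)\le-m\},\qquad C_b=\{x:\ell(x)\ge m\}.$$
If $C_a$ is nonempty, Lemmas 1 and 3 show that it induces a path starting at the unique vertex $a$ of level $-m$. By $(*)$, the set $C_a\setminus\{a\}$ lies below all of $P\setminus C_a$. The dual statements hold for $C_b$. Replace an empty $C_a$ or $C_b$ by a one-vertex path in $K$, chosen so that $a\neq b$. This is possible because $|K|\ge2$.

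**(iv) ⇒ (iii).** All branch vertices lie in $K$, so take $r=k$. ∎

## 5. Graphs, bichains and uncountable posets

A *bichain* is a set with two linear orders $<_1,<_2$. Its poset is their intersection, and its graph is the incomparability graph of that poset.

**Corollary 6** ([11]). *Consider a hereditary class of countable bichains whose posets have width at most two, or of incomparability graphs of countable posets of width at most two. The following are equivalent: the class is bqo; its finite members are wqo; only finitely many induced forks occur in it.*

*Proof.* As above, it suffices to show that the last condition implies the first. For graphs, apply the Theorem to all posets whose graphs lie in the class, and note that poset embeddings are graph embeddings.

For a bichain, orient each edge from its $<_1$-smaller end to its $<_1$-larger end. A directed path $x,y,z$ would give $x<_1y<_1z$ and $z<_2y<_2x$, which is a three-element antichain. So every vertex is a source or a sink.

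Sources and sinks alternate along edges, and so does the parity of $\ell$. In a connected bichain, therefore, either all edges point from even levels to odd levels, or all point from odd levels to even levels. Add this bit, taken from a two-element antichain, to the code in Proposition 4. When the bits agree, the level-preserving poset embedding $f$ also preserves the orientation, and hence both linear orders.

The two linear orders agree on pairs from different components, so the step for sums is unchanged. Thus Proposition 4 holds for bichains, and Lemma 5 supplies its hypothesis as before. ∎

Every poset of width at most two is the poset of a bichain, since dimension is at most width [3]. So a class $\mathcal C$ as in the Theorem, its class of graphs and its class of bichains either are all bqo or all contain an infinite antichain of finite structures.

The proof also gives an extension not stated in [11]. A chain is *σ-scattered* if it is a countable union of subchains containing no copy of $\mathbb Q$. Call a poset σ-scattered if all its chains are.

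**Corollary 7.** *The Theorem and Corollary 6 hold for σ-scattered posets, and their graphs and bichains, in place of countable ones.*

*Proof.* Laver [5] proved his labelled theorem for all σ-scattered chains, and we used countability only to apply it. The chain $(K,\prec)$ is a finite union of levels, on each of which $\prec$ agrees with $<$. The chain of components embeds in $P$. So both chains are σ-scattered. ∎

## 6. Two companion theorems

This section is not needed for the results above. It derives the theorems of [11] on labels and ages from the same lemmas. We use one observation.

> $(\ddagger)$ If a poset satisfies $(*)$ with levels in $[-m,m]$, then its induced paths have at most $6m+1$ vertices.

To see this, let $xy$ and $x'y'$ be disjoint edges, with $x\prec x'$ on level $i$ and $y,y'$ on level $i+1$. Then $y\prec x\prec x'$, so $x'y$ is also an edge. An induced matching therefore has at most $2m$ edges. But a path on $6m+2$ vertices contains an induced matching with $2m+1$ edges.

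Let $D(m)$ be the poset on $[0,2\pi)\times\{-m,\dots,m\}$ defined by $(*)$, where $\ell$ is the second coordinate and $\prec$ is the lexicographic order. This is the poset $D(m)$ of [11].

**Corollary 8** (cf. [11, Theorem 7]). *For $\mathcal C$ as in the Theorem, the following are equivalent.*

- (a) *Induced paths in members of $\mathcal C$ have bounded length.*
- (b) *For some $m$, every finite connected member embeds in $D(m)$.*
- (c) *For every bqo $Q$, the $Q$-labelled members are bqo.*
- (d) *The finite members with two distinguished elements are wqo.*

*Proof.* Assume (a). Shortest paths are induced, so all connected members have their levels in one fixed interval $[-m,m]$. If $e$ embeds $(P,\prec)$ in $[0,2\pi)$, then $x\mapsto(e(x),\ell(x))$ embeds $P$ in $D(m)$. This gives (b).

For (c), code a connected member by the whole chain $(P,\prec)$, labelling each point by its level and its $Q$-label. Then apply Laver's theorem twice, as in Proposition 4.

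Observation $(\ddagger)$ gives (b) ⇒ (a). Recording the distinguished elements by labels in a four-element antichain gives (c) ⇒ (d). Finally, paths with distinguished ends form an antichain, which gives (d) ⇒ (a). ∎

The arXiv text of [11] states (b) without the word "connected", but that word is needed. Linear sums of antichains of size at most two satisfy (a). They contain arbitrarily large induced matchings, so the finite ones do not all embed in a single $D(m)$.

**Corollary 9** ([11, Theorem 14]). *Let $G=\operatorname{Inc}(P)$, where $P$ has width at most two. The finite induced subgraphs of $G$ fail to be wqo if and only if $G$ contains an induced disjoint union of forks of infinitely many different lengths.*

*Proof.* Forks form an antichain, which gives one direction. For the other, Corollary 6 shows that $G$ contains arbitrarily long induced forks. If no single component does, choose longer and longer forks in distinct components. So we may assume that $G$ is connected. Choose a root.

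The levels of the branch vertices are unbounded. Otherwise Lemma 3 applies for some $m$, and $G$ is $K=\{x:|\ell(x)|\le m\}$ with at most two pendant paths attached. Every spine then lies in $K$, contradicting $(\ddagger)$. By duality, assume these levels are unbounded above.

Given $t,n\ge1$, choose branch vertices $u,w$ with $\ell(u)\ge t+2$ and $\ell(w)\ge\ell(u)+n+5$. Let $H$ be the graph induced on the levels at least $t$. Following parents from $w$ down to level $t$ gives a path in $H$ from above $u$ to below $u$. By $(\dagger)$, it contains $u$ or a neighbour of $u$.

Thus $u,w$ are branch vertices of $H$ at finite distance at least $n+5$. By Lemma 5, $H$ contains an induced fork of length greater than $n$. Repeat, each time taking $n$ to be the length of the last fork and $t$ at least two above all levels already used. By Lemma 1(a), no edge joins two of these forks. ∎

By compactness, every age of finite bipartite permutation graphs is the class of finite induced subgraphs of such a $G$. If this age is not wqo, the finite unions of the forks above form a copy of the poset of finite subsets of $\mathbb N$. This recovers the embedding theorem of [11] without the comb-and-kite theorem of [12].
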